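\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\title{$K_1$-groups via folding of binary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\id}{id}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\tors}[2]{\langle #1,#2 \rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
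\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kasprowski, K\"ock and Winges that, for each $k\ge 2$, binary acyclic complexes of length at most~$k$ and ladder relations present $K_1$ of an exact category. The inverse of the comparison map folds a complex to length two in one step, and a single ladder relation shows that it is the inverse.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cN$ be a small exact category. Nenashev \cite{Nenashev1998} presented $K_1(\cN)$ by binary acyclic complexes of length two, and Grayson \cite{Grayson2012} presented it, with simpler relations, by binary acyclic complexes of all lengths. Kasprowski and Winges \cite{KW} compared the two presentations algebraically. Kasprowski, K\"ock and Winges \cite{KKW} then showed that Grayson's generators may be cut off at any length $k\ge2$, provided that certain ladder relations are added, see Definition~\ref{def:L} and Theorem~\ref{thm:main}. Their theorem is also the starting point of K\"ock's recent extension to higher $K$-groups \cite{Koeck}. The purpose of this paper is to give a simpler proof of it.

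The proof in \cite{KKW} lowers the length by one at a time, using a shortening procedure due to Grayson. It needs formulas for switching the two differentials and for expressing a shortening through truncations, and it has to check that shortening respects the ladder relations. We need none of these steps and no induction on~$k$. We attach to each binary acyclic complex $(X,Y)$ a complex $F(X,Y)$ of length two, its fold, see Definition~\ref{def:fold}. The assignment
\[ (X,Y)\longmapsto F(X,X)-F(X,Y) \]
is additive and visibly vanishes on diagonal complexes. It is therefore defined on Grayson's group, where there are no ladder relations to check. It remains to see that $(X,Y)+F(X,Y)$ depends only on the graded object underlying $X$ and~$Y$. This takes one ladder, see Proposition~\ref{prop:key}.

The fold itself is a variant of the iterated Grayson shortening. A complex of the same pattern appears in \cite[Remark~4.3]{KKW}, and an explicit inverse already occurs in \cite{KW}, see \cite[Remark~3.12]{KKW}. Ladders that exchange two equal summands are also used in \cite{KW,KKW}. Our contribution is the argument for Proposition~\ref{prop:key}, together with the observation that subtracting $F(X,X)$ leaves nothing else to verify.

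\section{Background and statement of the theorem}

All graded objects in $\cN$ are supported on finite subsets of $[0,\infty)$. We write $|X|$ for the graded object underlying a chain complex~$X$, and call $X$ a complex \emph{on}~$|X|$. A complex $X$ on $P$ is \emph{acyclic} if it is obtained by splicing short exact sequences
\begin{equation}\label{eq:cycles}
Z_nX\rightarrowtail P_n\twoheadrightarrow Z_{n-1}X .
\end{equation}
We fix these sequences for each $X$; note that $Z_{-1}X=0$. A \emph{binary acyclic complex} is a pair $\bP=(X,Y)$ of acyclic complexes on the same graded object. They are called the \emph{top} and the \emph{bottom} of~$\bP$, and $\bP$ is \emph{diagonal} if $X=Y$. Morphisms are graded maps commuting with both differentials.

Acyclic complexes and binary acyclic complexes form exact categories $\cC$ and~$\cB$, with exactness defined degreewise \cite{Grayson2012}. Let $\cC^k$ and $\cB^k$ be the subcategories of objects supported on $[0,k]$. The functors $Z_n\colon\cC\to\cN$ are exact. This follows by induction on $n$ from \eqref{eq:cycles} and the $3\times3$-lemma \cite[Corollary~3.6]{Buehler}: if a commutative $3\times 3$-diagram has short exact columns, and its middle row and one outer row are short exact, then so is the other row.

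\begin{definition}
Let $K_1(\cN)$ and $K_1^k(\cN)$ be the quotients of $K_0(\cB)$ and $K_0(\cB^k)$, respectively, by the classes of the diagonal complexes.
\end{definition}

By \cite[Corollary~7.2]{Grayson2012} and \cite[Proposition~1.4]{HKT}, the first group is Quillen's $K_1(\cN)$; we will not use this. We denote a binary complex and its class by the same symbol.

\begin{definition}[{\cite[Definition~2.2]{KKW}}]\label{def:L}
For isomorphisms $\alpha,\beta\colon M\to N$ in~$\cN$, let $\tors{\alpha}{\beta}$ be the binary complex in degrees $1$ and $0$ with top differential $\alpha$ and bottom differential~$\beta$. A \emph{ladder} $(\bP,\bQ,\sigma,\tau)$ consists of $\bP,\bQ\in\cB$, an isomorphism $\sigma$ from the top of $\bP$ to the top of~$\bQ$, and an isomorphism $\tau$ from the bottom of $\bP$ to the bottom of~$\bQ$. Its \emph{ladder relation} is
\begin{equation}\label{eq:ladder}
\bQ-\bP=\sum_{i\ge0}(-1)^i\tors{\sigma_i}{\tau_i}.
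\end{equation}
The group $L_1^k(\cN)$ is the quotient of $K_1^k(\cN)$ by the relations of those ladders for which $\bP,\bQ\in\cB^k$ have the same underlying graded object and $\sigma^2=\tau^2=\id$.
\end{definition}

\begin{theorem}[{\cite[Theorem~2.4]{KKW}}]\label{thm:main}
For each $k\ge2$, the inclusion $\cB^k\subset\cB$ induces an isomorphism
\[ c_k\colon L_1^k(\cN)\longrightarrow K_1(\cN). \]
\end{theorem}

\section{Proof of the main theorem}

We begin with two standard facts. The first shows that $c_k$ is defined; the argument is that of \cite[Remark~8.1]{Grayson2012} and \cite[Lemma~3.3]{KKW}. The second is a familiar instance of additivity.

\begin{lemma}\label{lem:cone}
Every ladder relation holds in $K_1(\cN)$.
\end{lemma}

\begin{proof}
The mapping cone of an isomorphism of chain complexes is acyclic, being isomorphic to a direct sum of complexes of the form $\id\colon M\to M$. So the cones of $\sigma$ and $\tau$ form a binary acyclic complex~$\bT$, which is an extension of the suspension $\Sigma\bP$ by~$\bQ$. The cones of the restrictions of $\sigma$ and $\tau$ to degrees at most $i$ filter $\bT$ in~$\cB$, with subquotients isomorphic to $\Sigma^i\tors{\sigma_i}{\tau_i}$. Hence
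\[ \bQ+\Sigma\bP=\sum_{i\ge0}\Sigma^i\tors{\sigma_i}{\tau_i}. \]
The ladder $(\bP,\bP,\id,\id)$ shows that $\Sigma$ acts as $-1$ on $K_1(\cN)$, and \eqref{eq:ladder} follows.
\end{proof}

\begin{lemma}\label{lem:euler}
If $X,Y\in\cC^k$ and $|X|=|Y|$, then $X=Y$ in $K_0(\cC^k)$.
\end{lemma}

\begin{proof}
Put $P=|X|$. The subcomplexes $\cdots\to P_{n+2}\to P_{n+1}\to Z_nX$ filter $X$ in~$\cC^k$. The subquotients are the complexes $\id\colon Z_nX\to Z_nX$ in degrees $n+1$ and~$n$, for $0\le n<k$. The class of such a complex depends only on the class of $Z_nX$ in $K_0(\cN)$, which is $P_n-P_{n-1}+\dots\pm P_0$ by \eqref{eq:cycles}.
\end{proof}

For an object $M$ of $\cN$, let $M[i]$ be $M$ placed in degree~$i$, and put $M[a,b]=\bigoplus_{a\le i\le b}M[i]$. For a graded object~$P$, let $P_\ev$ and $P_\od$ be the direct sums of the $P_n$ with $n$ even and $n$ odd, respectively.

Let $X$ be an acyclic complex on~$P$, and write $Z_n=Z_nX$ and $Z=\bigoplus_nZ_n$. For each $n\ge0$, consider the sequence \eqref{eq:cycles} and the split sequence with the same ends,
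\[ Z_n\rightarrowtail P_n\twoheadrightarrow Z_{n-1}
\qquad\text{and}\qquad
Z_n\rightarrowtail Z_n\oplus Z_{n-1}\twoheadrightarrow Z_{n-1}, \]
as complexes in degrees $2,1,0$. Let $X^\ev$ be the direct sum of the former for all even $n$ and the latter for all odd~$n$. Define $X^\od$ in the same way with the parities reversed. In both cases the middle terms of the split sequences add up to~$Z$. Thus, with $W_X=Z[0,2]$, we have
\begin{equation}\label{eq:evod}
|X^\ev|=P_\ev[1]\oplus W_X\qquad\text{and}\qquad |X^\od|=P_\od[1]\oplus W_X .
\end{equation}

\begin{definition}\label{def:fold}
The \emph{fold} of a binary acyclic complex $(X,Y)$ on $P$ is the binary acyclic complex $F(X,Y)$ on $P_\ev[1]\oplus P_\od[1]\oplus W_X\oplus W_Y$ given by
\[
\begin{array}{lll}
\text{top:} & X^\ev\text{ on }P_\ev[1]\oplus W_X, & Y^\od\text{ on }P_\od[1]\oplus W_Y;\\[2pt]
\text{bottom:} & Y^\ev\text{ on }P_\ev[1]\oplus W_Y, & X^\od\text{ on }P_\od[1]\oplus W_X.
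\end{array}
\]
\end{definition}

The summands $W_X$ and $W_Y$ are kept apart even if $X=Y$, so $F(X,X)$ need not be diagonal. Since the $Z_n$ are exact functors, so is $F\colon\cB\to\cB^2$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(X,Y)=F(X,X)-F(X,Y)
\end{equation}
is additive on short exact sequences. It vanishes when $X=Y$, and so it defines a homomorphism $\Phi\colon K_1(\cN)\to K_1^2(\cN)$.

Folding moves each $P_n$ to degree~$1$. The next lemma compensates for this by complexes which depend only on~$P$.

\begin{lemma}\label{lem:padding}
Let $k\ge2$. There are exact functors $P\mapsto D_P$ and $P\mapsto E_P$ from graded objects supported on $[0,k]$ to $\cC^k$, and a natural isomorphism
\[ P\oplus P_\ev[1]\oplus|D_P|\;\cong\;P_\od[1]\oplus|E_P|. \]
\end{lemma}

\begin{proof}
Take the direct sum over $0\le n\le k$ of the evident isomorphisms
\begin{align*}
P_0[0]\oplus P_0[1]&\cong\underline{P_0[0,1]} &&(n=0),\\
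P_n[n]\oplus P_n[1]\oplus\underline{P_n[2,n-1]}&\cong\underline{P_n[1,n]} &&(n\ge2\text{ even}),\\
P_n[n]\oplus\underline{P_n[1,n-1]}&\cong P_n[1]\oplus\underline{P_n[2,n]} &&(n\text{ odd}).
\end{align*}
Each underlined term consists of an even number (possibly zero) of copies of $P_n$ in consecutive degrees. The differentials $\id,0,\id,\dots,\id$ make it an acyclic complex. Let $D_P$ be the sum of these complexes on the left, and $E_P$ the sum of those on the right.
\end{proof}

\begin{prop}\label{prop:key}
Let $k\ge2$ and $(X,Y)\in\cB^k$. Then
\[ (X,Y)=F(X,X)-F(X,Y)\qquad\text{in}\qquad L_1^k(\cN). \]
\end{prop}

\begin{proof}
Let $P=|X|=|Y|$. Identify the two sides of the isomorphism in Lemma~\ref{lem:padding} and call the result~$A$. By \eqref{eq:evod}, both
\[ UX=X\oplus X^\ev\oplus D_P\qquad\text{and}\qquad VX=X^\od\oplus E_P \]
are acyclic complexes on $A\oplus W_X$, naturally in~$X$. So $X\mapsto(UX,VX)$ and $X\mapsto(VX,UX)$ are exact functors $\cC^k\to\cB^k$. By Lemma~\ref{lem:euler}, the class of
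\[ \bS=(UX,VX)\oplus(VY,UY) \]
in $K_0(\cB^k)$ depends only on~$P$.

The graded object underlying $\bS$ is $(A'\oplus W_X)\oplus(A''\oplus W_Y)$, where $A'$ and $A''$ are copies of~$A$. Let $\tau$ be the involution which exchanges $A'$ and $A''$ and fixes $W_X$ and~$W_Y$. Let $\bS'$ be obtained from $\bS$ by conjugating the bottom differential with~$\tau$. The ladder $(\bS,\bS',\id,\tau)$ gives
\[ \bS'=\bS+\sum_{i=0}^k(-1)^i\tors{\id}{\tau_i}\qquad\text{in}\qquad L_1^k(\cN). \]
Up to a diagonal summand, $\tors{\id}{\tau_i}$ is determined by~$A_i$. Hence the class of $\bS'$ in $L_1^k(\cN)$ also depends only on~$P$.

By construction, $\bS'$ is given by
\[
\begin{array}{lll}
\text{top:} & UX\text{ on }A'\oplus W_X, & VY\text{ on }A''\oplus W_Y;\\[2pt]
\text{bottom:} & UY\text{ on }A'\oplus W_Y, & VX\text{ on }A''\oplus W_X.
\end{array}
\]
Write $A'=P\oplus P_\ev[1]\oplus|D_P|$ and $A''=P_\od[1]\oplus|E_P|$. On $P$ we find the binary complex $(X,Y)$. On $|D_P|$ and $|E_P|$ the two differentials agree. On the remaining four summands we find the table of Definition~\ref{def:fold}. Thus
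\[ \bS'\cong(X,Y)\oplus F(X,Y)\oplus(D_P,D_P)\oplus(E_P,E_P). \]
Consequently $(X,Y)+F(X,Y)\in L_1^k(\cN)$ depends only on~$P$. Replacing $Y$ by~$X$, we see that it equals $F(X,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $c_k$ exists by Lemma~\ref{lem:cone}. Let $\Phi_k\colon K_1(\cN)\to L_1^k(\cN)$ be $\Phi$ followed by the canonical map $K_1^2(\cN)\to L_1^k(\cN)$. Proposition~\ref{prop:key} says that $\Phi_kc_k=\id$. The other composite $c_k\Phi_k$ is $\Phi$ followed by the canonical map $K_1^2(\cN)\to K_1(\cN)$, so it is independent of~$k$. Any $\bP\in\cB$ lies in $\cB^m$ for some $m\ge2$, and Proposition~\ref{prop:key} for this $m$ gives $c_k\Phi_k(\bP)=c_m\Phi_m(\bP)=\bP$.
\end{proof}

The proof also gives the following, which is stated for $K_1^3(\cN)$ in \cite[Corollary~3.11]{KKW}.

\begin{cor}
The canonical map $K_1^2(\cN)\to K_1(\cN)$ has a section which is natural in~$\cN$.
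\end{cor}

\begin{proof}
We have just seen that $\Phi$ is a section. It is natural because exact functors preserve the sequences \eqref{eq:cycles}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} uses only ladders in which $\sigma=\id$ and $\tau$ exchanges two equal summands, while Lemma~\ref{lem:cone} applies to all ladders. So Theorem~\ref{thm:main} holds for any family of ladders in $\cB^k$ that contains these special ones.
\end{remark}

\section{Comparison with Nenashev's presentation}

For completeness, we recall from \cite[Corollary~4.2]{KKW} how Theorem~\ref{thm:main} identifies the presentations of Nenashev and Grayson.

\begin{definition}[\cite{Nenashev1998}]
The abelian group $K_1^{\mathrm N}(\cN)$ is generated by the objects of~$\cB^2$. Diagonal complexes are set to zero, and the relation
\[ \bR_0-\bR_1+\bR_2=\bC_0-\bC_1+\bC_2 \]
is imposed for every $3\times3$-diagram with rows $\bR_i\in\cB^2$ and columns $\bC_i\in\cB^2$ in which the top differentials commute with each other, as do the bottom differentials.
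\end{definition}

These relations hold in $K_1(\cN)$ by \cite[Remark~8.1]{Grayson2012}, so there is a canonical map $K_1^{\mathrm N}(\cN)\to K_1(\cN)$.

\begin{cor}[{\cite[Theorem~1.1]{KW}}]
The map $K_1^{\mathrm N}(\cN)\to K_1(\cN)$ is bijective.
\end{cor}

\begin{proof}
A short exact sequence in $\cB^2$ is a $3\times3$-diagram with diagonal columns, and a ladder in $\cB^2$ is one with $\bR_2=0$. Hence the isomorphism $c_2$ factors as a surjection $L_1^2(\cN)\to K_1^{\mathrm N}(\cN)$ followed by the map in question. Both factors must then be bijective.
\end{proof}

\begin{thebibliography}{KKW20}

\bibitem[B\"uh10]{Buehler}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Gra12]{Grayson2012}
D.~R. Grayson, \emph{Algebraic $K$-theory via binary complexes}, J. Amer. Math. Soc. \textbf{25} (2012), 1149--1167.

\bibitem[HKT17]{HKT}
T.~Harris, B.~K\"ock and L.~Taelman, \emph{Exterior power operations on higher $K$-groups via binary complexes}, Ann. K-Theory \textbf{2} (2017), 409--449.

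\bibitem[KKW20]{KKW}
D.~Kasprowski, B.~K\"ock and C.~Winges, \emph{$K_1$-groups via binary complexes of fixed length}, Homology Homotopy Appl. \textbf{22} (2020), 203--213; arXiv:1811.10954.

\bibitem[KW20]{KW}
D.~Kasprowski and C.~Winges, \emph{Shortening binary complexes and commutativity of $K$-theory with infinite products}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 1--23.

\bibitem[K\"oc26]{Koeck}
B.~K\"ock, \emph{On presentations of $K$-groups by generators and relations}, preprint (2026), arXiv:2605.28461.

\bibitem[Nen98]{Nenashev1998}
A.~Nenashev, \emph{$K_1$ by generators and relations}, J. Pure Appl. Algebra \textbf{131} (1998), 195--212.

\end{thebibliography}

\end{document}
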